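\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definitionA}[theoremA]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hK}{\widehat{K}}
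\newcommand{\hC}{\widehat{C}}
\newcommand{\hx}{\hat{x}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{Foliations with a Kupka component on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective space or, more generally, a flag variety. We classify the holomorphic foliations on $X$, of any codimension and of dimension at least two, that have a Kupka component. If $X$ has Picard number one, the component is a complete intersection and the foliation is given by a rational map to a weighted projective space. This extends the conjecture of Cerveau and Lins Neto on Kupka components, whose proof in codimension one on $\PP^n$ was completed by Brunella, to all codimensions and with no hypothesis on the transversal type. The method also applies to differential forms that are not integrable.
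\end{abstract}

\section*{Introduction}

A holomorphic foliation of codimension $q$ on a complex manifold is defined by an integrable $q$-form $\omega$ with values in a line bundle. The zeros of $\omega$ at which $d\omega\neq0$ are called \emph{Kupka points}. Near such a point the foliation is the pullback, by a submersion, of the foliation of $(\C^{q+1},0)$ by the orbits of a vector field, called the \emph{transversal type} \cite{Kupka,Medeiros}. These singularities are a basic tool in the study of spaces of foliations, see for instance \cite{GML,CPV}.

\begin{definitionA}\label{def:component}
A \emph{Kupka component} of a foliation of codimension $q$ is a connected component of the set of Kupka points that is compact and has codimension $q+1$.
\end{definitionA}

The standard examples live on $\PP^n$, $n\ge q+2$. Take general homogeneous polynomials $F_0,\dots,F_q$ of degrees $d_0,\dots,d_q$, and put
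\begin{equation}\label{eq:fibration}
\omega=\sum_{i=0}^q(-1)^i\,d_i\,F_i\;dF_0\wedge\dots\wedge dF_{i-1}\wedge dF_{i+1}\wedge\dots\wedge dF_q .
\end{equation}
This foliation is tangent to the fibres of the rational map $[F_0:\dots:F_q]$ to the weighted projective space $\PP(d_0,\dots,d_q)$. The base locus $\{F_0=\dots=F_q=0\}$ is a Kupka component, with transversal type $\sum d_iy_i\partial_{y_i}$. The question we address is whether there are other examples.

For $q=1$ on $\PP^n$, Cerveau and Lins Neto \cite{CLN} proved that the foliation has the form \eqref{eq:fibration} if its Kupka component is a complete intersection, and conjectured that this is always so. After work of Calvo-Andrade and Soares \cite{CS} and Calvo-Andrade \cite{Calvo99}, among others, the proof was completed by Brunella \cite{Brunella}. In higher codimension, the closest results known to us are those of Calvo-Andrade \cite{Calvo09,Calvo16} and of Calvo-Andrade, Corr\^ea and Fern\'andez-P\'erez \cite{CCF}. They prescribe the transversal type. For example, \cite{CCF} treats foliations on $\PP^n$ whose transversal type is linear with positive integer eigenvalues. Such a hypothesis cannot be deduced from positivity of the normal bundle alone: \autoref{subsec:resonant} exhibits a Kupka component with ample normal bundle whose transversal type has a Jordan block.

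We remove the hypothesis on the transversal type, and at the same time replace $\PP^n$ by an arbitrary flag variety $G/P$.

\begin{theoremA}\label{thm:main}
Let $\cF$ be a foliation of codimension $q\ge1$ and dimension at least two on a flag variety $X$, and let $K$ be a Kupka component of $\cF$. Then one of the following holds.
\begin{enumerate}
\item There are a line bundle $H$, positive integers $d_0,\dots,d_q$ and sections $F_i\in H^0(X,H^{d_i})$ such that $\cF$ is defined by \eqref{eq:fibration}, and $K$ is the transverse intersection of the hypersurfaces $\{F_i=0\}$.
\item The foliation $\cF$ is the pullback of a foliation by curves under an equivariant projection of $X$ onto a flag variety of dimension $q+1$, and $K$ is a fibre of this projection.
\end{enumerate}
If $X$ has Picard number one, for instance if it is a projective space or a Grassmannian, then the first case holds.
\end{theoremA}

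On projective space, the codimension condition in Definition~\ref{def:component} is automatic, and compactness can be relaxed.

\begin{theoremA}\label{thm:Pn}
Let $\cF$ be a foliation of dimension $p\ge2$ on $\PP^n$ which is not of the form \eqref{eq:fibration}. Let $Z$ be an irreducible component of its singular set that contains a Kupka point. Then the points of $Z$ that are not Kupka points form a non-empty set of dimension at least $p-2$.
\end{theoremA}

The proofs take place on a $\C^*$-bundle over $X$. There the kernel of $d\omega$ is a regular foliation near the Kupka set, and the transversal type describes the action of the Euler vector field on its first integrals (Section~\ref{sec:forms}). We show that the eigenvalues of the transversal type are positive (Section~\ref{sec:type}). The generalized eigenfunctions are then multivalued functions with finite-dimensional monodromy, and an extension theorem shows that they are single-valued and algebraic (Section~\ref{sec:functions}). Integrability of $\omega$ plays almost no role, so we work with arbitrary twisted forms. The classification is carried out in Section~\ref{sec:classification}, and Section~\ref{sec:examples} contains a global Darboux theorem for Pfaff equations and some examples.

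\section{Twisted forms and their Kupka points}\label{sec:forms}

Let $G$ be a connected, simply connected, complex semisimple group with Lie algebra $\g$, and let $X=G/P$ be a flag variety of dimension $n$. We write $P_x$ for the stabilizer of $x\in X$ and $\p_x$ for its Lie algebra. A \emph{projection} is an equivariant map $X\to G/Q$, with $Q$ parabolic. Its fibres are again flag varieties. We use the following standard facts.
\begin{itemize}
\item The tangent bundle of $X$ is generated by $\g$, and $X$ has no non-zero holomorphic forms of positive degree.
\item The Picard group of $X$ is the character lattice of $P$. Effective line bundles are nef, and every nef line bundle is the pullback of an ample one under a projection.
\end{itemize}

Let $H$ be a primitive element of the Picard group. Let $\varpi\colon\hX\to X$ be the complement of the zero section in $H^{-1}$, and let $E$ be the Euler vector field, which generates the scaling action of $\C^*$ on $\hX$. For $Y\subset X$ we put $\widehat Y=\varpi^{-1}(Y)$. The ring of regular functions on $\hX$ is $\bigoplus_d H^0(X,H^d)$, and $E$ acts on the $d$-th summand as multiplication by $d$.

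The group $G$ acts transitively on $\hX$, commuting with the scaling, and we regard elements of $\g$ as vector fields on $\hX$. If $\hx$ lies over $x$, then the value of $a\in\p_x$ at $\hx$ is $\chi(a)E$, where $\chi$ is a non-zero character of $\p_x$. We put $\p'_x=\ker\chi$. The stabilizer of $\hx$ has Lie algebra $\p'_x$, and it is connected because $H$ is primitive.

Now let $\omega\in H^0(X,\Omega^q_X\otimes L)$ be a non-zero twisted form, $q\ge1$. The line bundle $L$ is non-trivial, and it is effective since $\Omega^q_X$ embeds in a trivial bundle. Write $L=H^c$ with $H$ primitive and $c\ge1$. Then $H$ is nef. In a local trivialization of $H$ with fibre coordinate $s$ we put $\ho=s^c\omega$. This defines a global $q$-form on $\hX$, and with $\Theta=d\ho$ we have
\begin{equation}\label{eq:euler}
\iota_E\Theta=c\,\ho,\qquad \Lie_E\Theta=c\,\Theta .
\end{equation}
By the kernel of $\Theta$ at a point we mean the space of tangent vectors $v$ with $\iota_v\Theta=0$.

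\begin{definition}\label{def:kupka}
The \emph{class} $m$ of $\omega$ is the maximal codimension of the kernel of $\Theta$ over all points of $\hX$. A point $x\in X$ is a \emph{Kupka point} if $\omega(x)=0$ and the kernel of $\Theta$ has codimension $m$ at the points over $x$.
\end{definition}

\begin{example}\label{ex:foliation}
Suppose that $\omega$ defines a foliation of codimension $q$. Near a general point we have $\omega=u\,dx_1\wedge\dots\wedge dx_q$, so that $\Theta=d(s^cu)\wedge dx_1\wedge\dots\wedge dx_q$. By continuity, $\Theta$ is decomposable at every point, and so $m=q+1$. Over a zero of $\omega$ we have $\Theta=s^cd\omega$. Thus Definition~\ref{def:kupka} agrees with the usual one.
\end{example}

\begin{lemma}\label{lm:local}
On the open set where it has codimension $m$, the kernel of $\Theta$ defines a regular foliation $\cG$, invariant under the scaling. Locally, if $y$ is a submersion to $\C^m$ whose fibres are the plaques of $\cG$, then $\Theta=y^*\theta$ for a form $\theta$, and $E$ projects to a vector field $\xi$. The zero set of $\ho$ is the preimage of the zero set of $\xi$.
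\end{lemma}

\begin{proof}
Since $\Theta$ is closed, a vector field $v$ in its kernel satisfies $\Lie_v\Theta=0$. Hence the kernel is involutive, and $\Theta=y^*\theta$, where $\theta$ has zero kernel at every point. By \eqref{eq:euler} the flow of $E$ preserves $\cG$, so $E$ is projectable. Finally, $c\,\ho=y^*(\iota_\xi\theta)$, and $\iota_\xi\theta$ vanishes exactly where $\xi$ does.
\end{proof}

At a Kupka point we normalize $y$ to vanish, and call the germ of $\xi$ at $0$ the \emph{transversal type}. We say that the point is \emph{transversely isolated} if $0$ is an isolated zero of $\xi$. By Lemma~\ref{lm:local}, the transversely isolated points form an open and closed subset of the Kupka set, which is smooth of codimension $m$. At all other Kupka points the codimension is smaller. As in Definition~\ref{def:component}, a \emph{Kupka component} of $\omega$ is a compact connected component of the Kupka set of codimension $m$.

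\section{Functions along a complete curve}\label{sec:functions}

In this section $H$ is any primitive line bundle, and no form is involved. A \emph{curve} always means a complete irreducible curve. The two results below belong to the family of extension theorems of Barth \cite{Barth}, Hironaka and Matsumura \cite{HM}, Rossi \cite{Rossi} and Chow \cite{Chow69,Chow86}. In particular, Lemma~\ref{lm:formal} is a version of Chow's theorem on formal functions. We prove the statements we need directly, using the enveloping algebra $U=U(\g)$, which acts on $\hX$ by differential operators commuting with $E$.

For a curve $C\subset X$, let $\q_C$ be the Lie subalgebra generated by all $\p_x$, $x\in C$. It is the Lie algebra of a parabolic subgroup $Q_C$. We say that $C$ \emph{generates} $X$ if $\q_C=\g$.

\begin{lemma}\label{lm:generate}
The curve $C$ lies in a fibre $X_C$ of a projection $X\to G/Q_C$, and it generates the flag variety $X_C$. It generates $X$ if and only if it is not contracted by any projection $X\to G/Q$ with $Q\ne G$.
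\end{lemma}

\begin{proof}
Fix $x_0\in C$. If $x=gx_0\in C$, then $Q_C$ and $gQ_Cg^{-1}$ both contain $P_x$. Conjugate parabolic subgroups with a common Borel subgroup are equal, so $g\in Q_C$. Thus $C\subset X_C:=Q_C\,x_0$. The images of the $\p_x$ generate the semisimple quotient of $\q_C$, so $C$ generates $X_C$. Conversely, if a projection contracts $C$ to a point, then the stabilizer of that point contains $Q_C$.
\end{proof}

In particular, if $C$ generates $X$, then every non-trivial nef line bundle has positive degree on $C$. If $X$ has Picard number one, then every curve generates $X$.

Let $K\subset X$ be a locally closed submanifold containing $C$, and let $I$ be the ideal sheaf of $\hK$. A \emph{formal function} along $\hK$ is a section of $\varprojlim\cO_{\hX}/I^k$. Formal functions can be differentiated, and they have Taylor series at the points of $\hK$.

\begin{lemma}\label{lm:formal}
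Let $f$ be a formal function along $\hK$, defined near $\hC$, such that $Ef=0$. Let $\hx\in\hC$. Then the Taylor series at the identity of $\tilde f(g)=f(g\hx)$ is annihilated by the infinitesimal right translations by $\q_C$.
\end{lemma}

\begin{proof}
For $D\in U$, the formal function $Df$ is killed by $E$. Its restriction to $\hC$ therefore comes from a holomorphic function on $C$, and is a constant $\phi(D)$. If $x\in C$ and $a\in\p_x$, then $a$ is proportional to $E$ at the points over $x$, so $\phi(aD)=0$. The elements $a\in\g$ with $\phi(aU)=0$ form a Lie subalgebra. Hence $\phi(\q_CU)=0$.

The function $\widetilde{Df}$ is obtained from $\tilde f$ by infinitesimal left translations. These commute with right translations, and the two agree at the identity up to sign. So for $a\in\q_C$, the derivatives at the identity of the right derivative of $\tilde f$ along $a$ are the numbers $\pm\phi(aD)$, all of which vanish.
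\end{proof}

\begin{theorem}\label{thm:extension}
Let $C$ be a curve that generates $X$. Let $\mathbb V$ be a local system of finite rank on $\hC$ which consists of germs of holomorphic functions on $\hX$ and is stable under $E$. Then every germ in $\mathbb V$ is the germ of a regular function on $\hX$.
\end{theorem}

\begin{proof}
Let $B$ be the normalization of $C$, and let $\widetilde B$ be the universal cover of $B\times_X\hX$. For $b\in\widetilde B$, denote its images in $\hX$ and $X$ by $\hx_b$ and $x_b$. Over $\widetilde B$ the local system has a basis $\mathbf f=(f_1,\dots,f_N)$. It transforms under the deck group by a representation $\rho$, and $E\mathbf f=A\mathbf f$ for a constant matrix $A$ commuting with $\rho$. Put
$$V=Uf_1+\dots+Uf_N .$$
An element $v\in V$ has a germ $v_b$ at $\hx_b$ for each $b$, and is determined by any one of them. We denote by $\bar v$ the holomorphic function $b\mapsto v_b(\hx_b)$ on $\widetilde B$. The main point is to show that $V$ is finite-dimensional.

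\medskip\noindent\textbf{Step 1.} \emph{The functions $\bar v$, $v\in V$, form a finite-dimensional space.}

For $D\in U$, the map $\mathbf u=\overline{D\mathbf f}\colon\widetilde B\to\C^N$ is $\rho$-equivariant and satisfies $E\mathbf u=A\mathbf u$. The holomorphic maps with these two properties are the global sections of a sheaf of $\cO_B$-modules. Over a small disc in $B$, its sections are the maps $s^A\mathbf u_0$, where $\mathbf u_0$ is a holomorphic function on the disc with values in $\ker(\rho(\ell)-e^{2\pi iA})$, and $\ell$ is the loop in the fibre. So the sheaf is locally free of finite rank, and the claim follows from compactness of $B$.

\medskip
Let $V_b^k$ be the space of $v\in V$ such that $v_b$ vanishes to order at least $k$ at $\hx_b$. Let $M_b\subset V^*$ consist of the functionals that vanish on $V_b^k$ for some $k$. Since $\g$ spans the tangent spaces of $\hX$, the space $M_b$ is the $\g$-submodule of $V^*$ generated by the functional $v\mapsto\bar v(b)$. It separates the elements of $V$.

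\medskip\noindent\textbf{Step 2.} \emph{The module $M=M_b$ does not depend on $b$.}

Fix $b$. By Step 1 and connectedness of $\widetilde B$, there is $k_0$ such that $\bar v=0$ for all $v\in V_b^{k_0}$. If $v\in V_b^{k_0+k}$, then $\overline{Dv}=0$ for all $D\in U$ of order at most $k$. Thus $V_b^{k_0+k}\subset V_{b'}^{k}$ for every $b'$, which gives $M_{b'}\subset M_b$.

\medskip\noindent\textbf{Step 3.} \emph{For each $x\in C$, the module $M$ is a union of finite-dimensional $\p_x$-submodules.}

Choose $b$ with $x_b=x$. The operator $E$ preserves $V$, and satisfies on $V$ the characteristic equation of $A$. Hence the spaces
$$W^k=\{v\in V: E^jv\in V_b^k\text{ for all }j\ge0\}$$
satisfy $V_b^{k+N}\subset W^k\subset V_b^k$. For $a\in\p_x$, the vector field $a-\chi(a)E$ vanishes at $\hx_b$ and commutes with $E$, so it preserves $W^k$. Since $E$ preserves $W^k$, so does $a$. The annihilators of the $W^k$ are the required submodules.

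\medskip\noindent\textbf{Step 4.} \emph{The module $M$ is finite-dimensional.}

This is an instance of the principle of Fernando and Kac on locally finite actions \cite{Fernando}. Here is a direct argument. For a finite-dimensional generating subspace $M_0\subset M$, filter $M$ by the spaces $U_kM_0$, where $U_k$ is the order filtration. The support $\mathcal V\subset\g^*$ of the finitely generated $S(\g)$-module $\operatorname{gr}M$, the associated variety of $M$, does not depend on $M_0$.

Given $x\in C$, choose $M_0$ to be $\p_x$-stable, using Step 3. Then every $U_kM_0$ is $\p_x$-stable. Consequently the annihilator of $\operatorname{gr}M$ contains $\p_x$ and is stable under $\operatorname{ad}\p_x$. In other words, $\mathcal V\subset\p_x^\perp$, and $\mathcal V$ is stable under $P_x$. As $C$ generates $X$, the variety $\mathcal V$ is stable under $G$. It therefore annihilates all conjugates of $\p_x$, and these span $\g$. So $\mathcal V\subset\{0\}$, and $M$ is finite-dimensional.

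\medskip
It follows that $V$ is finite-dimensional, so the action of $\g$ on $V$ integrates to $G$. For $v\in V$ and a fixed $b$, the regular function $g\mapsto\overline{g^{-1}v}\,(b)$ on $G$ has the same Taylor series at the identity as $g\mapsto v_b(g\hx_b)$. It is thus invariant under right translation by the connected stabilizer of $\hx_b$, and descends to a regular function on $\hX$ with germ $v_b$.
\end{proof}

\section{The transversal type}\label{sec:type}

We return to a twisted form $\omega$ of class $m$. Throughout this section, $K$ is a connected component of the set of transversely isolated Kupka points, not necessarily compact, and $\cN$ is its normal bundle in $X$.

By Lemma~\ref{lm:local}, $\hK$ is a leaf of $\cG$. The germs of first integrals of $\cG$ at the points of $\hK$ form a locally constant sheaf of rings $\cR$, with stalk $\C\{y_1,\dots,y_m\}$ and maximal ideal $\m$. The vector field $E$ acts on $\cR$ as the derivation $\xi$. The scaling action preserves $\cR$ and commutes with $E$.

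Taking differentials identifies $(\m/\m^2)\otimes\cO_{\hK}$ with $\varpi^*\cN^*$. The generalized eigenspaces of $E$ on $\m/\m^2$ span subbundles that are invariant under the scaling. They descend to $K$, and dually we get a decomposition
$$\cN=\bigoplus_\lambda\cN_\lambda ,$$
indexed by the eigenvalues of the linear part of $\xi$. Let $m_\lambda$ be the rank of $\cN_\lambda$. Relations between these eigenvalues and Chern classes go back to \cite{GML}; see also \cite{CCF}.

\begin{lemma}\label{lm:degree}
For every curve $C\subset K$ we have $\deg\cN_\lambda|_C=\lambda\, m_\lambda\,(H\cdot C)$. If $H\cdot C>0$, then all the eigenvalues are non-negative rational numbers.
\end{lemma}

\begin{proof}
Put $\mu=\lambda m_\lambda$. A local generator $\sigma$ of the determinant of the generalized $\lambda$-eigenspace in $\m/\m^2$ satisfies $\Lie_E\sigma=\mu\sigma$. So, for a fibre coordinate $s_i$ over a small open set of $K$, the section $s_i^{-\mu}\sigma$ is the pullback of a frame $\sigma_i$ of $\det\cN_\lambda^*$, well defined up to a constant. Write $\sigma_i=g_{ij}\sigma_j$ and $s_i=h_{ij}s_j$. Then
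$$d\log g_{ij}+\mu\,d\log h_{ij}=0 ,$$
so that $c_1(\cN_\lambda)=\mu\,c_1(H)$ in $H^1(K,\Omega^1_K)$. Pulling back to the normalization of $C$ gives the formula. The degree is non-negative because $\cN_\lambda$ is a quotient of $T_X|_K$.
\end{proof}

On $\PP^n$ the tangent bundle is ample, and Lemma~\ref{lm:degree} already shows that zero is not an eigenvalue. On other flag varieties this takes an additional argument.

\begin{proposition}\label{prop:positive}
If $K$ contains a curve $C$ with $H\cdot C>0$, then all the eigenvalues are positive.
\end{proposition}

\begin{proof}
Suppose that zero is an eigenvalue of multiplicity $r>0$. Decomposing each $\cR/\m^k$ into generalized eigenspaces of $E$, we obtain a grading of the completion of $\cR$ by weights. Locally, choose formal coordinates
$$w_1,\dots,w_r,\ z_1,\dots,z_{m-r}$$
that are homogeneous for this grading, with the $w_i$ of weight zero. By Lemma~\ref{lm:degree} the $z_j$ have positive weights. Hence the subring of weight zero is $\C[[w_1,\dots,w_r]]$, and the ideal $(z_1,\dots,z_{m-r})$ is stable under $E$. We will prove that $Ew_i=0$ for all $i$. Then $\xi$ vanishes on the formal subspace $\{z=0\}$ of dimension $r$, which is impossible since its zero is isolated.

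The forms $dw_1,\dots,dw_r$ span a subbundle $\mathcal W$ of the cotangent bundle of the formal neighbourhood of $\hK$. It does not depend on the choices, is invariant under the scaling, and restricts to $\varpi^*\cN_0^*$ on $\hK$. The subbundle $\cN_0^*\subset\g^*\otimes\cO_K$ has degree zero on $C$, so the corresponding map from $C$ to the Grassmannian of $\g^*$ is constant. We can therefore choose $a_1,\dots,a_r\in\g$ whose images form a basis of $\cN_0$ at every point of $C$. Near $\hC$, there is a unique frame $\beta_1,\dots,\beta_r$ of $\mathcal W$ with $\beta_i(a_j)=\delta_{ij}$. By uniqueness it is invariant under the scaling.

Let $\beta$ be one of the $\beta_i$. For each $a\in\g$, the formal function $\beta(a)$ is killed by $E$. Fix $\hx\in\hC$ over $x\in C$, and define a $\g^*$-valued formal series $\Gamma$ at the identity of $G$ by
$$\langle\Gamma(g),a\rangle=\beta(a)(g\hx).$$
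By Lemma~\ref{lm:formal}, $\Gamma$ is killed by right derivatives along $\q_C$. Taking such derivatives shows that
$$\mathfrak i=\{b\in\q_C:\ \langle\Gamma(g),\Ad(g)b\rangle\equiv0\}$$
is an ideal of $\q_C$. For $b\in\p_x$, the value of $\Ad(g)b$ at $g\hx$ is $\chi(b)E$, so
\begin{equation}\label{eq:betaE}
\langle\Gamma(g),\Ad(g)b\rangle=\chi(b)\,\beta(E)(g\hx).
\end{equation}
In particular $\mathfrak i\supset\p'_x$. Fix a Borel subalgebra of $\p_x$ and a Cartan subalgebra in it. Then $\mathfrak i$ contains all the positive root spaces. Being an ideal, it also contains the coroots of the Levi factor of $\q_C$. These coroots lie in $\p_x$. The character $\chi$ does not vanish on all of them, for otherwise $H$ would be trivial on $X_C\supset C$. Now \eqref{eq:betaE} shows that $\beta(E)$ has zero Taylor series at $\hx$. Since the $\beta_i$ span $\mathcal W$, we get $Ew_i=0$, as claimed.
\end{proof}

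We recall the Poincar\'e--Dulac theorem \cite[\S24]{Arnold}: if the convex hull of the eigenvalues $\lambda_1,\dots,\lambda_m$ of a holomorphic vector field at a zero does not contain the origin, then in suitable holomorphic coordinates the vector field equals $S+S'$. Here $S=\sum\lambda_iy_i\partial_{y_i}$, and $S'$ is a polynomial vector field with nilpotent linear part that commutes with $S$.

\begin{lemma}\label{lm:finite}
Suppose that all the eigenvalues are positive. Let $\cR_\lambda\subset\cR$ be the subsheaf of germs killed by a power of $E-\lambda$. Then $\cR_\lambda$ is a local system of finite rank, and locally one can choose the coordinates $y_1,\dots,y_m$ with $y_i\in\cR_{\lambda_i}$.
\end{lemma}

\begin{proof}
Use Poincar\'e--Dulac coordinates, and give $y_i$ the weight $\lambda_i>0$. The polynomials of a given weight $\mu$ form a finite-dimensional space, on which $\xi$ acts with the single eigenvalue $\mu$. So the stalk of $\cR_\lambda$ is the space of polynomials of weight $\lambda$. The sheaf is locally constant because $E$ is an endomorphism of the locally constant sheaf $\cR$.
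\end{proof}

\begin{proposition}\label{prop:normal}
If $C\subset K$ is a curve with $H\cdot C>0$, then $\cN|_C$ is a direct sum of line bundles of positive degree.
\end{proposition}

\begin{proof}
Write $H|_{X_C}=H_C^e$ with $H_C$ primitive and $e\ge1$. The $\C^*$-bundle associated with $H_C$ is a finite covering of $\varpi^{-1}(X_C)$, and its Euler vector field maps to $eE$. Choose coordinates $y_i$ as in Lemma~\ref{lm:finite}, which applies by Proposition~\ref{prop:positive}.

The germs $af$, with $a\in\g$ and $f\in\cR_{\lambda_i}$, span a local system of finite rank, stable under $E$. Pull it back to the covering, and apply Theorem~\ref{thm:extension} to the flag variety $X_C$, which is generated by $C$. We find that the pullback of $ay_i$ is a regular function. It is a generalized eigenfunction of the Euler vector field with eigenvalue $e\lambda_i$, and it is non-zero for some $a$. So $e\lambda_i$ is an integer, and $a\mapsto ay_i$ defines a section of $\g^*\otimes H_C^{e\lambda_i}$ on $X_C$. Along $C$, these $m$ sections are given by the differentials of the analytic continuations of the $y_i$, so they form a basis of $\cN^*$ at every point. Thus $\cN|_C\cong\bigoplus_iH_C^{e\lambda_i}|_C$.
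\end{proof}

\section{Classification}\label{sec:classification}

A single curve in the Kupka set is enough to determine the shape of the form.

\begin{theorem}\label{thm:curve}
Let $\omega\in H^0(X,\Omega^q_X\otimes H^c)$ have class $m$. Let $K$ be a connected component of the set of transversely isolated Kupka points, and suppose that $K$ contains a curve $C$ that generates $X$. Then there are positive integers $d_1,\dots,d_m$ and sections $F_i\in H^0(X,H^{d_i})$ such that
$$\ho=\tfrac1c\,F^*(\iota_R\theta),\qquad R=\sum_{i=1}^md_iy_i\partial_{y_i}.$$
Here $F=(F_1,\dots,F_m)\colon\hX\to\C^m$, and $\theta$ is a closed polynomial $(q+1)$-form on $\C^m$ with $\Lie_R\theta=c\,\theta$ and with zero kernel at the origin. The set $K$ is open in $Z_F=\{F_1=\dots=F_m=0\}$, and the hypersurfaces $\{F_i=0\}$ meet transversally along $K$.
\end{theorem}

\begin{proof}
Since $C$ generates $X$, we have $H\cdot C>0$. By Proposition~\ref{prop:positive} and Lemma~\ref{lm:finite}, near a point of $\hC$ we can choose coordinates $y_i\in\cR_{\lambda_i}$. By Theorem~\ref{thm:extension}, each $y_i$ is the germ of a regular function $F_i$ on $\hX$. On regular functions $E$ is diagonalizable with integer eigenvalues. Hence $d_i=\lambda_i$ is a positive integer, $F_i\in H^0(X,H^{d_i})$, and $\xi=R$.

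Let $\theta$ be the germ of closed form given by Lemma~\ref{lm:local}. It satisfies $\Lie_R\theta=c\,\theta$, and so it is polynomial, because the weights $d_i$ are positive. The identities $\Theta=F^*\theta$ and $c\,\ho=F^*(\iota_R\theta)$ hold on an open set, and therefore on all of $\hX$.

The form $\omega$ vanishes on $Z_F$. Since $\theta$ has zero kernel at the origin, a point of $Z_F$ is a Kupka point exactly when $dF$ has rank $m$ over it. Near such a point, the zero set of $\omega$ coincides with $Z_F$. Thus $K\cap Z_F$ is non-empty, open and closed in $K$, and the last assertions follow.
\end{proof}

For compact components we use the connectedness theorem \cite[Theorem 2.1]{FL} in the following form: on an irreducible projective variety of dimension greater than $m$, the common zero set of $m$ sections of positive powers of an ample line bundle is connected.

\begin{theorem}\label{thm:compact}
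Let $\omega$ have class $m\le n-1$, and let $K$ be a Kupka component of $\omega$. Then one of the following holds.
\begin{enumerate}
\item The conclusion of Theorem~\ref{thm:curve} holds, and $K=Z_F$.
\item The form $\omega$ is the pullback of a twisted form under a projection $X\to G/Q$, where $\dim G/Q=m$, and $K$ is a fibre.
\end{enumerate}
\end{theorem}

\begin{proof}
The manifold $K$ is projective of dimension $n-m\ge1$. Let $C\subset K$ be a smooth curve which is a complete intersection of very ample divisors. A morphism from $K$ to a projective variety is constant as soon as it contracts $C$.

\medskip\noindent\textbf{Case 1.} $H\cdot C>0$.

If a projection $X\to G/Q$ with $Q\neq G$ contracted $C$, then $K$ would lie in one of its fibres, and $\cN$ would have a non-zero trivial quotient. This contradicts Proposition~\ref{prop:normal}. So $C$ generates $X$, and Theorem~\ref{thm:curve} applies. Being compact, $K$ is a connected component of $Z_F$.

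Let $\pi\colon X\to X'$ be the projection under which $H$ is the pullback of an ample line bundle. The sections $F_i$ descend to $X'$, so $Z_F=\pi^{-1}(Z')$, where $Z'$ is their common zero set on $X'$. The fibres of $\pi$ are connected, so $K$ is the preimage of a connected component of $Z'$. This component has codimension $m$ and contains the curve $\pi(C)$. Hence $\dim X'>m$, the set $Z'$ is connected, and $K=Z_F$.

\medskip\noindent\textbf{Case 2.} $H\cdot C=0$.

By Lemma~\ref{lm:degree}, $\cN$ has degree zero on $C$. So the map from $K$ to a Grassmannian given by $x\mapsto\ker(\g\to\cN_x)$ contracts $C$, and is constant. Its value $\q$ consists of the elements of $\g$ tangent to $K$. It is a subalgebra containing $\p_x$, with $\q/\p_x=T_xK$ for every $x\in K$. Therefore $K$ is a fibre of a projection $\pi\colon X\to G/Q$, and $\dim G/Q=m$.

The nef line bundle $L$ has degree zero on $C$, so it is trivial on $K$ and is a pullback from $G/Q$. The fibres of $\pi$ have no holomorphic forms of positive degree, which gives $\pi_*\Omega^q_X=\Omega^q_{G/Q}$. Hence $\omega$ is a pullback.
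\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:foliation} we have $m=q+1\le n-1$, so Theorem~\ref{thm:compact} applies. In its first case, number the coordinates from $0$ to $q$, and write $\theta=u\,dy_0\wedge\dots\wedge dy_q$. The polynomial $u$ is weighted homogeneous and $u(0)\ne0$, so it is a constant. After rescaling $F_0$ we obtain \eqref{eq:fibration}. In the second case, the descended form defines a foliation of codimension $q$ on a variety of dimension $q+1$. This case does not occur in Picard number one, because $0<q+1<n$.
\end{proof}

It remains to deal with Kupka points on $\PP^n$ that are not transversely isolated. We use the argument behind Bott's vanishing theorem \cite{Bott}. The empty set is given dimension $-1$.

\begin{proposition}\label{prop:bott}
Let $\omega$ be a twisted form of class $m\le n-1$ on $X=\PP^n$. Let $Z$ be an irreducible component of its zero set, and let $Z^\circ\subset Z$ be the set of Kupka points in $Z$. Suppose that $Z^\circ\neq\emptyset$ and $\dim(Z\setminus Z^\circ)\le n-m-2$. Then $\dim Z=n-m$.
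\end{proposition}

\begin{proof}
By Lemma~\ref{lm:local} we have $\dim Z\ge n-m$. Suppose that the inequality is strict. Then at every point of $Z^\circ$ the transversal type has a non-isolated zero, and so has zero as an eigenvalue.

Take iterated singular loci of $Z^\circ$, and let $Y$ be a connected component of the last non-empty one. It is smooth and closed in $Z^\circ$. Locally, $\widehat Y=y^{-1}(Y')$ for a submanifold $Y'\subset\C^m$ on which $\xi$ vanishes. Since $E$ is tangent to $\cG$ along $\widehat Y$, the foliation $\cG$ induces a regular foliation $\cG_Y$ of dimension $n-m$ on $Y$. Let $e$ be its codimension in $Y$.

The linear part of $\xi$ defines an endomorphism of the bundle $T_X|_Y/T_{\cG_Y}$. The boundary $\overline Y\setminus Y$ lies in $Z\setminus Z^\circ$, so it has codimension at least two in $\overline Y$. Holomorphic functions on $Y$ thus extend to the normalization of $\overline Y$, and are constant. In particular, the characteristic polynomial of our endomorphism is constant, and its generalized kernel is a direct summand $\cN_0$ of positive rank.

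Consider a local frame of $\det\varpi^*\cN_0^*$ that is pulled back from $Y'$. It is killed by $\Lie_E$, since $\xi$ vanishes on $Y'$ and its linear part has trace zero on $\cN_0$. So it descends to $Y$. The transition functions between such frames are constant along $\cG_Y$. Hence $c_1(\cN_0)\in H^1(Y,\Omega_Y^1)$ is represented by a cocycle with values in the conormal bundle of $\cG_Y$, which has rank $e$. It follows that
$$c_1(\cN_0)^{e+1}=0\quad\text{in } H^{e+1}(Y,\Omega^{e+1}_Y).$$
On the other hand, the intersection of $\overline Y$ with $n-m-1$ general hyperplanes is a projective manifold of dimension $e+1$ contained in $Y$. On it $\det\cN_0$ is ample, because $\cN_0$ is a quotient of the ample bundle $T_{\PP^n}$. This is a contradiction.
\end{proof}

In particular, if $m\le n-1$, then every compact connected component of the Kupka set on $\PP^n$ is a Kupka component.

\begin{proof}[Proof of Theorem~\ref{thm:Pn}]
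Here $n-m=p-1$. Suppose that $\dim(Z\setminus Z^\circ)\le p-3$. By Proposition~\ref{prop:bott}, $Z$ has dimension $p-1$. As $Z$ is an irreducible component of the zero set, Lemma~\ref{lm:local} shows that the points of $Z^\circ$ are transversely isolated. The intersection of $Z$ with $p-2$ general hyperplanes is a curve in $Z^\circ$. Theorem~\ref{thm:curve} applies, and as in the proof of Theorem~\ref{thm:main} it shows that $\cF$ has the form \eqref{eq:fibration}, contrary to the assumption.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Pfaff equations}

Let $\omega$ be a twisted $1$-form, and let $k$ be the largest integer with $\omega\wedge(d\omega)^k\ne0$. By \eqref{eq:euler}, we have $\iota_E\Theta^{j+1}=(j+1)\,c\,\ho\wedge\Theta^j$ and $\Theta^{j+1}=d(\ho\wedge\Theta^j)$. So $\omega$ has class $2k+2$, and its Kupka points are the zeros at which $(d\omega)^{k+1}\neq0$. Normal forms for such distributions on $\PP^n$ were studied in \cite{CCF}. We obtain the following global version of the Darboux theorem.

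\begin{corollary}
Let $X$ be a flag variety of Picard number one and dimension at least $2k+3$. If $\omega$ has a Kupka component $K$, then
$$\omega=\sum_{i=0}^k\big(a_iA_i\,dB_i-b_iB_i\,dA_i\big)$$
for sections $A_i\in H^0(X,H^{a_i})$ and $B_i\in H^0(X,H^{b_i})$, with $a_i,b_i>0$ and $a_i+b_i=c$. The component $K$ is the transverse intersection of their zero divisors.
\end{corollary}

\begin{proof}
We are in the first case of Theorem~\ref{thm:compact}, and $\theta$ is symplectic near the origin. Let $\theta_0$ be the constant form $\theta(0)$, and put $\theta_t=\theta_0+t(\theta-\theta_0)$. Following Moser, define a vector field $v_t$ by
$$c\,\iota_{v_t}\theta_t=-\iota_R(\theta-\theta_0).$$
It vanishes at the origin and commutes with $R$. Its flow carries $\theta$ to $\theta_0$ by a change of coordinates that commutes with $R$, and so is given by weighted homogeneous polynomials. The form $\theta_0$ pairs the coordinates of weight $a$ with those of weight $c-a$. It remains to choose homogeneous linear coordinates in which $\theta_0=c\sum_i dA_i\wedge dB_i$.
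\end{proof}

\subsection{A Kupka component with a Jordan block}\label{subsec:resonant}

Let $K$ be an elliptic curve, $H$ a line bundle of degree one on $K$, and $\hK$ the associated $\C^*$-bundle. The fundamental group of $\hK$ is the integer Heisenberg group, whose centre is generated by the loop $\ell$ in the fibre. Let $A=1+e_{13}$, where $e_{ij}$ denote the $3\times3$ matrix units. There is a representation $\rho$ of this group by unipotent upper triangular matrices with
$$\rho(\ell)=1+2\pi i\,e_{13}=e^{2\pi iA},$$
and it commutes with $A$. As in Step 1 of the proof of Theorem~\ref{thm:extension}, the $\rho$-equivariant solutions of $E\mathbf u=A\mathbf u$ are the sections of a rank three bundle $\cN$ on $K$. This bundle is an iterated extension of copies of $H$, so it is ample.

Pull $H$ back to the total space of $\cN$. On the associated $\C^*$-bundle there is a tautological multivalued map $\mathbf y=(y_1,y_2,y_3)$, with monodromy $\rho$ and with $E\mathbf y=A\mathbf y$. Since $\det\rho=1$, the form $\iota_E(dy_1\wedge dy_2\wedge dy_3)$ is single-valued. It defines a foliation of codimension two on the total space of $\cN$. The form is polynomial along the fibres, so the foliation extends to the projective completion of $\cN$.

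The zero section is a Kupka component with ample normal bundle, and its transversal type is the linear vector field with matrix $A$. The eigenvalues are positive integers, as Lemma~\ref{lm:degree} would predict, but $A$ is not diagonalizable. On flag varieties, it is Theorem~\ref{thm:extension} that rules out this behaviour.

\subsection{Sharpness of the statements}

Both Theorem~\ref{thm:main} and Theorem~\ref{thm:Pn} require dimension at least two. For a foliation by curves, every isolated zero with non-zero divergence is a Kupka component, and its eigenvalues need not have rational ratios. Pulling back such a foliation by a projection shows that the second case of Theorem~\ref{thm:main} cannot be omitted.

The bound in Theorem~\ref{thm:Pn} is attained. On $\PP^n$, $n\ge3$, consider the logarithmic foliation given by
$$x_0x_1x_2\sum_{i=0}^2\alpha_i\frac{dx_i}{x_i},\qquad \alpha_0+\alpha_1+\alpha_2=0,\quad \alpha_0/\alpha_1\notin\mathbb Q .$$
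It has dimension $p=n-1$ and no rational first integral. Each of the three components $\{x_i=x_j=0\}$ of its singular set consists of Kupka points outside the subspace $\{x_0=x_1=x_2=0\}$, which has dimension $p-2$.

\end{document}
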